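\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\p{\partial}
\def\C{\mathbb C}
\def\ii{\sqrt{-1}\,}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\m{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\begin{document}
\title[Gap theorem and examples]{A gap theorem and counterexamples to uniformization under nonnegative quadratic orthogonal bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gap theorem with the optimal average decay rate, and a splitting theorem, for complete K\"ahler manifolds whose Ricci curvature and quadratic orthogonal bisectional curvature are nonnegative. This answers a question of Ni and Niu when the curvature tends to zero at infinity or lies in some $L^q$, $n\le q<\infty$. The main tool is a sharp volume growth bound, with rigidity, for manifolds which carry a complex cycle of finite mass. We also show that projective and affine Fermat hypersurfaces of large dimension have complete metrics for which both curvatures are positive. This disproves the conjecture that compact, simply connected, irreducible manifolds with nonnegative quadratic orthogonal bisectional curvature are homogeneous.
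\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected complete noncompact K\"ahler manifold with K\"ahler form $\omega$ and scalar curvature $S$. Fix $o\in M$ and let $V_o(r)$ be the volume of $B_o(r)$. For a real $(1,1)$-form $\rho$ put
$$
k_\rho(r)=\frac1{V_o(r)}\int_{B_o(r)}\|\rho\|\,dV,\qquad G_\rho(r)=\int_0^r s\,k_\rho(s)\,ds .
$$
Our starting point is the following theorem of Ni and Niu \cite{NN}.

\begin{theorem}[Ni--Niu]\label{tm:NN}
Assume that the orthogonal bisectional curvature and the Ricci curvature of $M$ are nonnegative. Then every smooth closed $(1,1)$-form $\rho\ge0$ with $G_\rho(r)=o(\log r)$ vanishes. In particular, $M$ is flat if the average of $S$ over $B_o(r)$ is $o(r^{-2})$.
\end{theorem}

Gap theorems go back to Mok, Siu and Yau \cite{MSY}, who assumed nonnegative bisectional curvature, Euclidean volume growth and $S=O(r^{-2-\epsilon})$. The optimal statement for nonnegative bisectional curvature is due to Ni \cite{Ni-gap}, after work of Ni and Tam \cite{NT1}.

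One half of the proof of Theorem \ref{tm:NN} works under a weaker condition. We say that $M$ has nonnegative quadratic orthogonal bisectional curvature, abbreviated (NQOB), if
\begin{equation}\label{eq:QB}
\sum_{i,j}R_{i\bar ij\bar j}(a_i-a_j)^2\ge0
\end{equation}
for all unitary frames and all $a\in\mathbb R^n$. This curvature is called positive if equality holds only when $a_1=\dots=a_n$. The following is part of the main result of \cite{NT2}; see also \cite[Theorem 1.2]{NN}.

\begin{theorem}[Ni--Tam]\label{tm:NT}
Assume that $M$ has (NQOB) and $\Ric\ge0$. If $\rho$ is a smooth closed real $(1,1)$-form with $\int_0^\infty k_\rho<\infty$, then $\rho=\ddb u$ for a smooth function $u$ such that, with $r=d(o,x)$,
$$
u(x)\le C(n)\Big(r\int_{2r}^\infty k_\rho(s)\,ds+G_\rho(2r)\Big).
$$
\end{theorem}

Ni and Niu asked whether the gap theorem also holds under (NQOB) and $\Ric\geq0$. The other half of their proof uses the preservation of plurisubharmonicity by the heat flow. The maximum principle behind it needs a sign for each $R_{i\bar ij\bar j}$ with $i\ne j$, and \eqref{eq:QB} does not provide one. A related vanishing theorem under these two curvature conditions, for closed $(1,1)$-forms in the critical space $L^n$, appears in recent work of Liu and Ni \cite{LN}.

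We answer the question under the additional assumption
\begin{equation}\label{eq:D}
\int_{\{\|\rho\|>\epsilon\}}\|\rho\|^n\,dV<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}
It holds if $\|\rho\|\to0$ at infinity, at any rate, and also if $\rho\in L^q$ for some $n\le q<\infty$. We have not been able to remove it, so the question is not settled in full generality.

\begin{theorem}\label{tm:gap}
Let $M^n$ be a complete noncompact K\"ahler manifold with (NQOB) and $\Ric\ge0$. If a smooth closed $(1,1)$-form $\rho\ge0$ satisfies \eqref{eq:D} and $G_\rho(r)=o(\log r)$, then $\rho\equiv0$. In particular, $M$ is flat if its Ricci form satisfies \eqref{eq:D} and
\begin{equation}\label{eq:avg}
\frac1{V_o(r)}\int_{B_o(r)}S\,dV=o(r^{-2}).
\end{equation}
\end{theorem}

Thus the pointwise condition $S=o(r^{-2})$ forces flatness with no further hypothesis, and with no assumption on the volume growth. Theorem \ref{tm:gap} follows from a structure theorem which allows slower decay.

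\begin{theorem}\label{tm:split}
Let $M^n$ be as in Theorem \ref{tm:gap}. Let $\rho\ge0$ be a smooth closed $(1,1)$-form which satisfies \eqref{eq:D} and $G_\rho(r)=O(r^\epsilon)$ for every $\epsilon>0$. Suppose that the largest rank of $\rho$ is $k\ge1$. Then
$$
\lim_{r\to\infty}\frac{\log V_o(r)}{\log r}=2k,
$$
the universal cover of $M$ is a K\"ahler product $N^k\times F^{n-k}$, and the lift of $\rho$ is pulled back from $N$. If $\rho$ is the Ricci form, then $F$ is the flat $\C^{n-k}$.
\end{theorem}

Here \eqref{eq:D} cannot be omitted: on $\C^2$ the form $\ddb\log(1+|z_1z_2|^2)$ has largest rank one, and its kernel is not parallel.

The source of the splitting is the next result. A \emph{complex $p$-cycle} will mean a probability measure $\m$ on the bundle of complex $p$-planes $\Pi\subset TM$ such that
\begin{equation}\label{eq:cycle}
\int\tr_\Pi(d\theta)^{1,1}\,d\m=0
\end{equation}
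for all smooth compactly supported real $1$-forms $\theta$. Equivalently, $\m$ represents a closed strongly positive current of mass one. Every compact analytic subvariety of dimension $p$ gives an example.

\begin{theorem}\label{tm:vol}
Let $M^n$ be as in Theorem \ref{tm:gap}, and suppose that it carries a complex $p$-cycle $\m$ with $1\le p\le n-1$. Then
\begin{equation}\label{eq:vol}
\limsup_{r\to\infty}\frac{\log V_o(r)}{\log r}\le2(n-p).
\end{equation}
If $\m$ has compact support, then $V_o(r)=O(r^{2(n-p)})$. If equality holds in \eqref{eq:vol}, then $M$ has a parallel complex distribution of rank $p$, and $\m$-almost every plane is a fiber of it.
\end{theorem}

The product of a projective space with $\C^{n-p}$ shows that the exponent is sharp. The Eguchi--Hanson metric shows that $\Ric\ge0$ alone is not enough.

The proof does not use preservation of positivity. We let the mass of the cycle evolve by the heat equation, and its field of normal planes by the Hodge heat equation. Condition \eqref{eq:cycle} then makes the entropy grow no faster than on $\C^{n-p}$. The entropy computation is the one used for the concavity of the entropy power \cite{V} and for Ni's entropy formula \cite{Ni-ent}. The new point is the reduction of the dimension by the cycle. For Theorem \ref{tm:split} we construct a cycle from the kernel of $\rho$.

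Finally, we show that this class of manifolds is much larger than that of Theorem \ref{tm:NN}.

\begin{theorem}\label{tm:ex}
For every $d\ge2$ and all sufficiently large $n$, both
$$
X=\Big\{\sum_{i=0}^{n+1}z_i^d=0\Big\}\subset\mathbb P^{n+1}\qquad\text{and}\qquad Y=\Big\{\sum_{i=0}^{n}z_i^d=1\Big\}\subset\C^{n+1}
$$
have complete K\"ahler metrics with positive quadratic orthogonal bisectional curvature and positive Ricci curvature. The metric on $Y$ has Euclidean volume growth and curvature $O(r^{-2})$. For the cubic $X$ it suffices that $n\ge25$, and for the quadric $Y$ that $n\ge24$.
\end{theorem}

It was conjectured that a compact, simply connected, irreducible K\"ahler manifold with (NQOB) is biholomorphic to a homogeneous one; see Li--Wu--Zheng \cite{LWZ} and Chau--Tam \cite{CT}. The manifolds $X$ with $d\ge3$ are counterexamples. The manifolds $Y$ are not contractible, so the analogue of Yau's uniformization conjecture fails for this curvature condition. By contrast, Lee and Tam \cite[Corollary 1.1]{LT} proved that a manifold as in Theorem \ref{tm:NN} with Euclidean volume growth is homeomorphic to $\mathbb R^{2n}$. The manifolds $Y$ also show that $o(r^{-2})$ cannot be replaced by $O(r^{-2})$ in \eqref{eq:avg}.

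\section{Proof of the splitting and the gap theorems}

Throughout this section $M$ is complete and noncompact, with (NQOB) and $\Ric\ge0$. Components are taken in unitary frames, and real $(1,1)$-forms are identified with Hermitian matrices. We write $\Delta f=\sum f_{i\bar i}$, $|\p f|^2=\sum|f_i|^2$, $dd^c=\ddb$ and $dV=\omega^n/n!$. Let $P_t$ be the Hodge heat semigroup, normalized to equal $e^{t\Delta}$ on functions. It preserves types and commutes with $d$ and with the trace. On $(1,1)$-forms it solves
\begin{equation}\label{eq:L}
\p_t\alpha=\Delta\alpha-Q(\alpha),\qquad\langle Q(\alpha),\alpha\rangle=\frac12\sum_{i,j}R_{i\bar ij\bar j}(a_i-a_j)^2 .
\end{equation}
Here $\Delta=\frac12\sum(\nabla_i\nabla_{\bar i}+\nabla_{\bar i}\nabla_i)$, the endomorphism $Q$ is symmetric, and the last formula holds in a frame in which $\alpha=\mathrm{diag}(a_i)$. So (NQOB) means $Q\ge0$. Since also $\Ric\ge0$, semigroup domination \cite{HSU} gives
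\begin{equation}\label{eq:dom}
\|P_t\alpha\|\le P_t\|\alpha\|
\end{equation}
for $1$-forms and for $(1,1)$-forms.

We use the following standard consequences of $\Ric\ge0$; see \cite{LY} and \cite[Theorem 6.33]{CC}.
\begin{itemize}
\item The heat kernel has integral one, and $H(x,y,t)\le CV_y(\sqrt t)^{-1}e^{-d(x,y)^2/(Ct)}$.
\item A positive solution of the heat equation on $M\times(0,\infty)$ satisfies the Li--Yau inequality $|\p w|^2/w\le\Delta w+nw/t$.
\item For $R\ge1$ there are smooth functions $0\le\chi_R\le1$, equal to $1$ on $B_o(R)$ and supported in $B_o(2R)$, with $|\p\chi_R|+|\Delta\chi_R|\le C/R$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{tm:vol}]
Put $k=n-p$. Let $\mu$ be the projection of $\m$ to $M$, and let $w(\cdot,t)=P_t\mu$. This is a positive solution of the heat equation with integral one. Define $\xi_t$ by
$$
\int_M\langle\xi_t,\alpha\rangle\,dV=\int\tr_{\Pi^\perp}(P_t\alpha)\,d\m
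$$
for compactly supported real $(1,1)$-forms $\alpha$. As $|\tr_{\Pi^\perp}\alpha|\le\sqrt k\,\|\alpha\|$, \eqref{eq:dom} shows that $\xi_t$ is an integrable weak solution of \eqref{eq:L}. Hence it is smooth, and
\begin{equation}\label{eq:xi}
\|\xi_t\|\le\sqrt k\,w,\qquad\|\xi_{t+s}\|\le P_s\|\xi_t\| .
\end{equation}

Since $\m$ is finite, multiplication by $\chi_R$ extends \eqref{eq:cycle} to all smooth $\theta$ for which $\theta$ and $(d\theta)^{1,1}$ are bounded. By \eqref{eq:dom} this applies to $P_t\theta$ when $\theta$ has compact support. For such $\theta$ we obtain
\begin{equation}\label{eq:coclosed}
\int_M\langle w\omega-\xi_t,(d\theta)^{1,1}\rangle\,dV=\int\tr_\Pi(dP_t\theta)^{1,1}\,d\m=0 .
\end{equation}
Set
$$
\kappa(t)=\int_M\frac{\|\xi_t\|^2}{w}\,dV .
$$
Then $\kappa\le k$ by \eqref{eq:xi}, and $\kappa>0$ because $\tr\xi_t=kw$. Moreover $\kappa$ is nonincreasing, because $(P_s\|\xi_t\|)^2\le P_s(\|\xi_t\|^2/w)\,P_sw$.

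\medskip
\emph{Step 1: the Fisher information.} Let $f=-\log w$, $q=|\p w|^2/w$ and $I(t)=\int_Mq\,dV$. Integrating the Li--Yau inequality against $\chi_R$ gives $I(t)\le n/t$. The Bochner formula reads
$$
(\p_t-\Delta)q=-w\Big(\sum|f_{ij}|^2+\|\ddb f\|^2+\sum R_{i\bar j}f_{\bar i}f_j\Big).
$$
Integrate it against $\chi_R$ over a compact time interval, and let $R\to\infty$. The term $\iint q\,\Delta\chi_R$ tends to zero. Hence $I$ is locally absolutely continuous, and for almost every $t$
\begin{equation}\label{eq:I'}
\int_Mw\,\|\ddb f\|^2\,dV\le-I'(t)<\infty .
\end{equation}
Fix such a $t$. Integration by parts, and \eqref{eq:coclosed} with $\theta=\chi_Rd^cf$, show that the three integrals
$$
\int_M\chi_R\,q\,dV,\qquad\int_M\chi_R\,w\,\Delta f\,dV,\qquad\int_M\chi_R\langle\xi_t,\ddb f\rangle\,dV
$$
differ by at most $CR^{-1}\int_Mw|\p f|\,dV\le CR^{-1}\sqrt{I(t)}$. Let $R\to\infty$ and use the Cauchy--Schwarz inequality and \eqref{eq:I'}. We get
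$$
I(t)^2=\Big(\int_M\langle\xi_t,\ddb f\rangle\,dV\Big)^2\le-\kappa(t)\,I'(t).
$$
Since $\kappa$ is nonincreasing, it follows that
\begin{equation}\label{eq:I}
I(t)\le\frac{\kappa(t_0)}{t-t_0}\qquad\text{for }t>t_0>0 .
\end{equation}

\emph{Step 2: the entropy.} Let $\mu_1$ be the restriction of $\mu$ to a compact set of measure $m>0$. Define $w_1=P_t\mu_1$, $q_1$ and $I_1$ as above. By the Gaussian bound, $w_1\log w_1$ is integrable, locally uniformly in $t$. Put $E(t)=-\int_Mw_1\log w_1\,dV$. From $(\p_t-\Delta)(w_1\log w_1)=-q_1$ we obtain $E'=I_1$. For $t\ge1$ we have $w_1\le C/V_o(\sqrt t)$, and therefore
\begin{equation}\label{eq:E}
E(t)\ge m\log V_o(\sqrt t)-C .
\end{equation}

We claim that $\int_s^t(I_1-I)\le\log2$ for $0<s<t$. This is trivial if $m=1$. Otherwise let $w_2=w-w_1>0$ and
$$
Z=w\log w-w_1\log w_1-w_2\log w_2 .
$$
Then $0\le Z\le w\log2$ and $(\p_t-\Delta)Z\ge q_1-q$. Integration against $\chi_R$ proves the claim.

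Together with \eqref{eq:I} and \eqref{eq:E}, the claim gives
$$
m\log V_o(\sqrt t)\le\kappa(t_0)\log t+C
$$
for large $t$. If $\m$ has compact support, we take $m=1$ and get $V_o(r)=O(r^{2k})$. In general $m$ can be taken arbitrarily close to $1$, so that
\begin{equation}\label{eq:kappa}
\limsup_{r\to\infty}\frac{\log V_o(r)}{\log r}\le2\kappa(t_0)\le2k\qquad\text{for every }t_0>0 .
\end{equation}

\emph{Step 3: the case of equality.} If equality holds in \eqref{eq:vol}, then $\kappa\equiv k$ by \eqref{eq:kappa}. By \eqref{eq:xi}, the form $\eta=\xi_t/w$ satisfies $\|\eta\|^2\equiv k$ on $M\times(0,\infty)$. Let
$$
\mathcal D=\p_t-\Delta+\sum_i(f_i\nabla_{\bar i}+f_{\bar i}\nabla_i).
$$
Equation \eqref{eq:L} becomes $\mathcal D\eta=-Q(\eta)$. Hence
$$
0=\mathcal D\|\eta\|^2=-\sum_i\big(\|\nabla_i\eta\|^2+\|\nabla_{\bar i}\eta\|^2\big)-2\langle Q(\eta),\eta\rangle .
$$
Since $Q\ge0$, the form $\eta$ is parallel and $Q(\eta)=0$. Thus $\eta$ does not depend on $t$.

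Letting $t\to0$ in the definition of $\xi_t$, we find $\int\langle\eta,\alpha\rangle\,d\mu=\int\tr_{\Pi^\perp}\alpha\,d\m$. With $\alpha=\chi_R\eta$ and $R\to\infty$, this gives $\int\tr_{\Pi^\perp}\eta\,d\m=k$. On the other hand $\tr_{\Pi^\perp}\eta\le\sqrt k\,\|\eta\|=k$, with equality only if $\eta$ is the orthogonal projection onto $\Pi^\perp$. So $\ker\eta$ is the required distribution.
\end{proof}

Next we construct a cycle from a degenerate form. Let $\rho\ge0$ be a smooth closed $(1,1)$-form whose largest rank $k$ satisfies $1\le k\le n-1$, and put $p=n-k$. Let $\sigma$ be the $k$-th elementary symmetric function of the eigenvalues of $\rho$. On the open set $\{\sigma>0\}$ the kernel $K$ of $\rho$ is a smooth distribution of rank $p$, and
\begin{equation}\label{eq:wedge}
\alpha\wedge\rho^k\wedge\omega^{p-1}=k!\,(p-1)!\;\sigma\,\tr_K\alpha\;dV
\end{equation}
for every $(1,1)$-form $\alpha$. Outside this set $\rho^k=0$.

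The following computation is of a kind familiar from Monge--Amp\`ere foliations \cite{BB} and constant rank theorems. It needs only a sum of bisectional curvatures, and \eqref{eq:QB} controls exactly that sum.

\begin{lemma}\label{lm:leaf}
On $\{\sigma>0\}$ we have $\tr_K(\ddb\log\sigma)\ge0$.
\end{lemma}

\begin{proof}
At a given point choose a unitary frame in which
$$
\rho=\mathrm{diag}(\lambda_1,\dots,\lambda_k,0,\dots,0),
$$
and extend it by radial parallel transport. Let $i,j\le k<a$, and let commas denote covariant derivatives.

Let $A$ be the upper left $k\times k$ block of $\rho$. Since $\sigma$ is the sum of the principal $k\times k$ minors, $\sigma\ge\det A$, with equality at the point. Hence, at the point,
\begin{equation}\label{eq:l1}
(\log\sigma)_{a\bar a}\ge\sum_j\frac{\rho_{j\bar j,a\bar a}}{\lambda_j}-\sum_{i,j}\frac{|\rho_{j\bar i,a}|^2}{\lambda_i\lambda_j}.
\end{equation}
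The order of the two derivatives is immaterial, since the commutator of $\rho$ with a matrix has zero diagonal at the point.

Let $b$ be the row vector $(\rho_{a\bar i})_{i\le k}$. Since $\rho\ge0$, we have $\rho_{a\bar a}\ge bA^{-1}b^*$, and both sides vanish at the point. Differentiating twice and using $d\rho=0$, we get
\begin{equation}\label{eq:l2}
\rho_{a\bar a,j\bar j}\ge\sum_i\frac{|\rho_{a\bar i,j}|^2}{\lambda_i}=\sum_i\frac{|\rho_{j\bar i,a}|^2}{\lambda_i}.
\end{equation}
Finally, $d\rho=0$ and the Ricci identity give
$$
\rho_{j\bar j,a\bar a}=\rho_{a\bar a,j\bar j}+R_{a\bar aj\bar j}\lambda_j .
$$
Substituting this and \eqref{eq:l2} into \eqref{eq:l1} yields
$$
\sum_{a>k}(\log\sigma)_{a\bar a}\ge\sum_{j\le k<a}R_{a\bar aj\bar j}.
$$
The right side is nonnegative by \eqref{eq:QB}, applied to $(1,\dots,1,0,\dots,0)$.
\end{proof}

We will use the following inequality three times.

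\begin{lemma}\label{lm:C}
Let $\Psi$ be a closed nonnegative $(n-1,n-1)$-form with locally Lipschitz coefficients. Let $v$ be a smooth real function and $\chi$ a compactly supported Lipschitz function. Then
$$
\int_M\chi^2\Big(v\,\ddb v+\frac12\ii\p v\wedge\bar\p v\Big)\wedge\Psi\le2\int_Mv^2|\p\chi|^2\,\omega\wedge\Psi .
$$
\end{lemma}

\begin{proof}
By Stokes' theorem,
$$
\int_M\chi^2\big(v\,\ddb v+\ii\p v\wedge\bar\p v\big)\wedge\Psi=-2\int_M\chi v\,\ii\p\chi\wedge\bar\p v\wedge\Psi .
$$
Apply the Cauchy--Schwarz inequality and $\ii\p\chi\wedge\bar\p\chi\le|\p\chi|^2\omega$.
\end{proof}

\begin{proposition}\label{prop:cycle}
Suppose that $\rho$ also satisfies \eqref{eq:D}, and let $0<a<\sup\sigma$. Then $U=\{\sigma>a\}$ has finite volume, and $d\sigma$ vanishes on $K|_U$. Moreover, the planes $K_x$, $x\in U$, weighted by a smooth positive density on $U$, form a complex $p$-cycle.
\end{proposition}

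\begin{proof}
Since $\sigma\le C\|\rho\|^k$, condition \eqref{eq:D} gives $\int_U\sigma^{n/k}\,dV<\infty$. In particular $U$ has finite volume.

Choose a smooth convex function $\beta$ which vanishes on $(-\infty,\log a]$ and has $0<\beta'\le1$ elsewhere. Then $v=\beta(\log\sigma)$, extended by zero, is smooth and nonnegative on $M$. As $k<n$, both $v\sigma$ and $v^2\sigma$ are integrable.

Put $\Psi=\rho^k\wedge\omega^{p-1}$. By Lemma \ref{lm:leaf} and \eqref{eq:wedge}, $\ddb v\wedge\Psi\ge0$. So Lemma \ref{lm:C} gives
$$
\int_M\chi_R^2\,\ii\p v\wedge\bar\p v\wedge\Psi\le\frac C{R^2}\int_Mv^2\sigma\,dV\longrightarrow0 .
$$
Thus $dv$, and hence $d\sigma$, vanishes on $K|_U$. It follows that $dv\wedge\rho^k=0$ on $M$. Hence $v\Psi$ is closed, and $\int_Md\theta\wedge v\Psi=0$ for compactly supported $\theta$. By \eqref{eq:wedge}, this is \eqref{eq:cycle} for a density proportional to $v\sigma$.
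\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:split}]
A dyadic decomposition gives
$$
r\int_{2r}^\infty k_\rho(s)\,ds\le\sum_{j\ge1}2^{-j}G_\rho(2^{j+1}r)<\infty .
$$
So Theorem \ref{tm:NT} provides a smooth function $u$ with $\rho=\ddb u$ and
\begin{equation}\label{eq:u}
\sup_{B_o(r)}u\le C\sum_{j\ge0}2^{-j}G_\rho(2^{j+1}r).
\end{equation}
Fix $x_0$ with $\sigma(x_0)>0$, and let $c<u(x_0)$. Choose a smooth convex function $\gamma$ which vanishes on $(-\infty,c]$ and has $0<\gamma'\le1$ elsewhere. Then $v=\gamma(u)\ge0$ is plurisubharmonic, and $\ddb v$ has rank at least $k$ at $x_0$. By \eqref{eq:u}, $h(r)=\sup_{B_o(2r)}v$ is $O(r^\epsilon)$ for every $\epsilon>0$.

We first bound the volume from below, by the argument of Chern, Levine and Nirenberg \cite{CLN}. Apply Lemma \ref{lm:C} to $v+h(r)$ and $\Psi=(\ddb v)^{j-1}\wedge\omega^{n-j}$, with $\chi$ supported in $B_o(2r)$. This gives
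$$
\int_M\chi^2(\ddb v)^j\wedge\omega^{n-j}\le8h(r)\int_M|\p\chi|^2(\ddb v)^{j-1}\wedge\omega^{n-j+1}.
$$
Use this for $j=k,\dots,1$, on balls whose radii increase from $r$ to $2r$ in equal steps. For large $r$ we obtain
$$
0<c_0\le\int_{B_o(r)}(\ddb v)^k\wedge\omega^{n-k}\le C\,h(r)^k\,r^{-2k}\,V_o(2r),
$$
with $c_0$ independent of $r$. Therefore
\begin{equation}\label{eq:lower}
\liminf_{r\to\infty}\frac{\log V_o(r)}{\log r}\ge2k .
\end{equation}
If $k=n$, the theorem now follows from Bishop's inequality, with $F$ a point.

Let $k<n$, and apply Proposition \ref{prop:cycle} with $a=\sigma(x_0)/2$. By Theorem \ref{tm:vol} and \eqref{eq:lower}, the volume growth exponent is $2k$, and there is a parallel distribution which agrees with $K$ on $U$. By the de Rham decomposition theorem, the universal cover is $N^k\times F^p$ and the distribution lifts to $TF$. We call the images in $M$ of the slices $\{y\}\times F$ leaves.

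We claim that $u$ is constant on every leaf. Let $\mathcal L$ be the leaf through $x_0$. Since $d\sigma$ vanishes on $K|_U$, the function $\sigma$ is constant on each leaf which meets $U$. Choose $\delta>0$ with $B_{x_0}(\delta)\subset U$. By the product structure, $U$ contains the $\delta$-neighborhood of $\mathcal L$, so this neighborhood has finite volume. Let $\{x_i\}$ be a maximal $2\delta$-separated subset of $\mathcal L$. For every $A>0$, volume comparison gives
$$
\sum_iV_{x_i}(A+2\delta)\le C_A\sum_iV_{x_i}(\delta)<\infty .
$$
Hence $\psi=\max\{A-d(\cdot,\mathcal L),0\}$ is integrable. It is Lipschitz, and it is constant on leaves because the preimage of $\mathcal L$ is a union of slices.

Let $\omega_N$ be the parallel form on $M$ which lifts to the K\"ahler form of $N$. Then $\Psi=\psi\,\omega_N^k\wedge\omega^{p-1}$ is closed, and Lemma \ref{lm:C} gives
$$
\int_M\chi_R^2\,\ii\p v\wedge\bar\p v\wedge\Psi\le\frac{C\,h(R)^2}{R^2}\int_M\psi\,dV\longrightarrow0 .
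$$
So $du$ vanishes along the leaves wherever $\psi>0$ and $u>c$. Letting $A\to\infty$ and $c\to-\infty$ proves the claim. Thus the lifts of $u$ and $\rho$ are pulled back from $N$.

If $\rho$ is the Ricci form, then $F$ is Ricci flat, and it inherits (NQOB). Such a manifold is flat. Indeed, when $\Ric=0$, \eqref{eq:L} shows that $-Q$ is the curvature operator on $(1,1)$-forms. Its trace is the scalar curvature, which is zero. So $Q\ge0$ forces $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:gap}]
With the splitting in hand, we can conclude as in \cite{NT1,NN}. We use the following result of Ni (\cite[Proposition 4.1]{Ni}; see also \cite[Lemma 3.3]{NT1}). On a complete noncompact K\"ahler manifold of dimension $k$ with $\Ric\ge0$, a smooth plurisubharmonic function $v=o(\log r)$ satisfies $(\p\bar\p v)^k=0$.

Suppose that $\rho\not\equiv0$, and let $u$, $v$ and $N^k$ be as in the previous proof. Since $G_\rho(r)=o(\log r)$, \eqref{eq:u} gives $0\le v\le o(\log r)$ on $B_o(r)$. The covering map does not increase distances, so the lift of $v$ is a plurisubharmonic function on $N$ with the same bound. It is strictly plurisubharmonic at a point. This contradicts Ni's result if $N$ is noncompact, and the maximum principle if $N$ is compact. Hence $\rho\equiv0$.

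For the Ricci form we have $\|\rho\|\le S$, so \eqref{eq:avg} implies $G_\rho(r)=o(\log r)$. Thus $\Ric\equiv0$, and $M$ is flat by the last paragraph of the previous proof.
\end{proof}

\section{Examples}

Both examples are hypersurfaces. The positive term which the ambient curvature contributes to \eqref{eq:QB} grows linearly with the dimension. The negative term in the Gauss equation is controlled by the square of the operator norm of the second fundamental form, and for Fermat hypersurfaces this grows more slowly.

\begin{lemma}\label{lm:alg}
Suppose that a K\"ahler curvature tensor has the form
\begin{equation}\label{eq:gauss}
R_{i\bar jk\bar l}=c\,(B_{i\bar j}B_{k\bar l}+B_{i\bar l}B_{k\bar j})-h_{ik}\overline{h_{jl}},
\end{equation}
where $c>0$, $B$ is Hermitian and positive definite, and $h$ is symmetric. Suppose also that $|h(v,\cdot)|^2\le\Lambda B(v,\bar v)$ for all $v$, with $2\Lambda<c\tr B$. Then the quadratic orthogonal bisectional curvature and the Ricci curvature are positive.
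\end{lemma}

\begin{proof}
Fix a unitary frame and a nonconstant vector $a\in\mathbb R^n$. After adding a constant to the $a_i$, we may assume that $\sum B_{i\bar i}a_i=0$. Using $(a_i-a_j)^2\le2a_i^2+2a_j^2$ in the negative term, we get
\begin{align*}
\sum_{i,j}R_{i\bar ij\bar j}(a_i-a_j)^2
&\ge c\sum_{i,j}B_{i\bar i}B_{j\bar j}(a_i-a_j)^2-4\sum_{i,j}|h_{ij}|^2a_i^2\\
&\ge(2c\tr B-4\Lambda)\sum_iB_{i\bar i}a_i^2>0 .
\end{align*}
Similarly, $R_{i\bar i}\ge(c\tr B-\Lambda)B_{i\bar i}>0$.
\end{proof}

Let $\Phi(z)=\sum z_i^d$ on $\C^m$. Write $\Phi'$ and $\Phi''$ for its first and second derivatives, and $\|\cdot\|_{op}$ for the Euclidean operator norm.

\begin{lemma}\label{lm:fermat}
For $|z|=1$ we have $\|\Phi''\|_{op}^2\le\Lambda_{d,m}|\Phi'|^2$, where
$$
\Lambda_{d,m}=(d-1)^2\,m^{(d-2)/(d-1)} .
$$
For $d=3$ the constant can be replaced by $2(\sqrt m+1)$.
\end{lemma}

\begin{proof}
Let $s=\max|z_i|^2$ and $T=\sum|z_i|^{2(d-1)}$. The ratio to be estimated is $(d-1)^2s^{d-2}/T$. We have $T\ge s^{d-1}$, and $T\ge m^{2-d}$ by convexity. So
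$$
s^{d-2}/T\le T^{-1/(d-1)}\le m^{(d-2)/(d-1)} .
$$
For $d=3$ use instead $T\ge s^2+(1-s)^2/(m-1)$. This gives
$$
\frac sT\le\frac{m-1}{ms+s^{-1}-2}\le\frac{m-1}{2\sqrt m-2}=\frac{\sqrt m+1}2 .
$$
\end{proof}

Recall how the second fundamental form $h$ of a level set of a holomorphic function is computed. In holomorphic normal coordinates of the ambient metric, and up to a factor of modulus one, it is the Hessian of the function on the tangent space, divided by the norm of the differential.

\begin{proof}[Proof of Theorem \ref{tm:ex}]
\emph{The projective hypersurface.} Give $X$ the metric induced by $\ddb\log|z|^2$. Let $\Phi(z)=0$ and $|z|=1$. The chart $x\mapsto[z+x]$, $x\perp z$, is normal at $x=0$. Since $\Phi'$ annihilates $z$, the differential of $\Phi(z+x)$ at $0$ has norm $|\Phi'|$. So the Gauss equation is \eqref{eq:gauss}, with $c=1$, $B=g$ and $h=\Phi''/|\Phi'|$.

By Lemmas \ref{lm:alg} and \ref{lm:fermat}, both curvatures are positive if $2\Lambda_{d,n+2}<n$. This holds for large $n$. For $d=3$ it suffices that $4(\sqrt{n+2}+1)<n$, which holds for $n\ge25$.

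\medskip
\emph{The affine hypersurface.} On $\C^{n+1}\setminus\{0\}$ take the cone metric $2\,\ddb|z|$, and give $Y$ the induced metric. It is complete, because $Y$ is closed and stays away from the vertex. Dilations are homotheties of the cone, and they permute the nonzero level sets of $\Phi$. So it suffices to check positivity at a unit vector $z$ with $\Phi(z)\ne0$, for the level set through $z$.

Introduce coordinates $(t,x)$, with $t\in\C$ and $x\perp z$, by
$$
Z=\lambda^2z+\lambda x,\qquad\lambda=1+t/\sqrt2 .
$$
Then
$$
2|Z|=2+2\sqrt2\,\mathrm{Re}\,t+|t|^2+|x|^2-\frac{|x|^4}{4|\lambda|^2}+O(|x|^6).
$$
Hence these coordinates are normal at the origin, and the Gauss equation is \eqref{eq:gauss}, where $c=\frac12$ and $B$ is the restriction of $|dx|^2$ to the tangent space.

With $\Phi,\Phi',\Phi''$ evaluated at $z$, homogeneity gives
$$
\Phi(Z)=\lambda^{2d}\,\Phi+\lambda^{2d-1}\Phi'(x)+\tfrac12\lambda^{2d-2}\Phi''(x,x)+O(|x|^3).
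$$
A vector $v=(t,x)$ is therefore tangent to the level set if and only if
\begin{equation}\label{eq:tan}
\sqrt2\,d\,\Phi\,t+\Phi'(x)=0 .
\end{equation}
Let $D$ be the norm of the linear form in \eqref{eq:tan}. By Euler's identity, $D^2=|\Phi'|^2+d^2|\Phi|^2\ge|\Phi'|^2$. Since $\Phi\ne0$, a tangent vector with $x=0$ vanishes, so $B$ is positive definite. Since $B=g-|dt|^2$, we also have $\tr B\ge n-1$.

For tangent vectors $v=(t,x)$ and $v'=(t',x')$ we find
\begin{align*}
D\,h(v,v')&=d(2d-1)\,\Phi\,tt'+\frac{2d-1}{\sqrt2}\big(t\,\Phi'(x')+t'\,\Phi'(x)\big)+\Phi''(x,x')\\
&=\frac{2d-1}{\sqrt2}\,t'\,\Phi'(x)+\Phi''(x,x'),
\end{align*}
where we used \eqref{eq:tan} for $v'$. By Lemma \ref{lm:fermat},
$$
|h(v,\cdot)|^2\le\Big(\frac{(2d-1)^2}2+\Lambda_{d,n+1}\Big)B(v,\bar v).
$$
Thus Lemma \ref{lm:alg} applies when
$$
(2d-1)^2+2\Lambda_{d,n+1}<\frac{n-1}2 .
$$
This holds for large $n$. For $d=2$ the left side is $11$, so $n\ge24$ suffices.

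The bound for $h$ is uniform in $z$, so by scaling the curvature of $Y$ is $O(r^{-2})$. Away from the vertex, the rescaled hypersurfaces $\{\Phi=\epsilon\}$ converge smoothly to the cone $\{\Phi=0\}$ as $\epsilon\to0$. Hence $Y$ is asymptotically conical and has Euclidean volume growth.
\end{proof}

It remains to justify the statements which follow Theorem \ref{tm:ex}. Both metrics are locally irreducible, since the projection onto a local factor would give equality in \eqref{eq:QB}. The hypersurface $X$ is simply connected by the Lefschetz theorem. For $d\ge3$ its automorphism group is finite \cite{MM}, so it is not biholomorphic to a homogeneous manifold. The hypersurface $Y$ has the homotopy type of a bouquet of $(d-1)^{n+1}$ spheres of dimension $n$ \cite{Mi}. For $d=2$ it is diffeomorphic to $T^*S^n$.

\begin{thebibliography}{99}

\bibitem{BB} E. Bedford and D. Burns, \emph{Holomorphic mapping of annuli in $\C^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 381--414.

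\bibitem{CT} A. Chau and L.-F. Tam, \emph{K\"ahler C-spaces and quadratic bisectional curvature}, J. Differential Geom. \textbf{94} (2013), 409--468.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.

\bibitem{CLN} S. S. Chern, H. I. Levine and L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.

\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. \textbf{44} (1977), 893--904.

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{K\"ahler manifolds with almost nonnegative curvature}, Geom. Topol. \textbf{25} (2021), 1979--2015.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

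\bibitem{LWZ} Q. Li, D. Wu and F. Zheng, \emph{An example of compact K\"ahler manifold with nonnegative quadratic bisectional curvature}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2117--2126.

\bibitem{LN} G. Liu and L. Ni, \emph{Ricci pinching on complete K\"ahler manifolds}, arXiv:2610.16563.

\bibitem{MM} H. Matsumura and P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1964), 347--361.

\bibitem{Mi} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{MSY} N. Mok, Y.-T. Siu and S.-T. Yau, \emph{The Poincar\'e--Lelong equation on complete K\"ahler manifolds}, Compositio Math. \textbf{44} (1981), 183--218.

\bibitem{Ni} L. Ni, \emph{Vanishing theorems on complete K\"ahler manifolds and their applications}, J. Differential Geom. \textbf{50} (1998), 89--122.

\bibitem{Ni-ent} L. Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal. \textbf{14} (2004), 87--100.

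\bibitem{Ni-gap} L. Ni, \emph{An optimal gap theorem}, Invent. Math. \textbf{189} (2012), 737--761.

\bibitem{NN} L. Ni and Y. Niu, \emph{Gap theorem on K\"ahler manifold with nonnegative orthogonal bisectional curvature}, arXiv preprint, August 2017.

\bibitem{NT1} L. Ni and L.-F. Tam, \emph{Plurisubharmonic functions and the structure of complete K\"ahler manifolds with nonnegative curvature}, J. Differential Geom. \textbf{64} (2003), 457--524.

\bibitem{NT2} L. Ni and L.-F. Tam, \emph{Poincar\'e--Lelong equation via the Hodge Laplace heat equation}, Compos. Math. \textbf{149} (2013), 1856--1870.

\bibitem{V} C. Villani, \emph{A short proof of the ``concavity of entropy power''}, IEEE Trans. Inform. Theory \textbf{46} (2000), 1695--1696.

\end{thebibliography}

\end{document}
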